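\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Heis}{\mathcal{H}eis}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dg}[1]{\mathord{\begin{tikzpicture}[baseline=-.6mm,scale=.5,thick]#1\end{tikzpicture}}}
\allowdisplaybreaks

\begin{document}

\title{On the two presentations of the Heisenberg category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brundan defined the Heisenberg category of central charge $k\in\Z$ by
inverting a matrix of morphisms. He proved that it is strictly pivotal
and has a second presentation by explicit relations. We give a short
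proof of these results, for all $k$ and over any commutative ring. One
sliding relation gives one zigzag identity. A reflection fixing the
matrix gives the other, as well as cyclicity. A single matrix product
then identifies the two presentations.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov's Heisenberg category \cite{K} uses planar diagrams to describe
natural transformations between composites of induction and restriction
functors for symmetric groups. Mackaay and Savage \cite{MS} built a
version for degenerate cyclotomic Hecke algebras of any positive level,
and the affine oriented Brauer category of \cite{BCNR} plays the role of
level zero. In \cite{K,MS} diagrams are taken up to isotopy, so
biadjointness and cyclicity are part of the definition.

Brundan \cite{B} placed these categories in one family, defined in the
manner of Rouquier's Kac-Moody 2-category \cite{R}: only one adjunction
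is given, and a certain matrix is declared to be invertible. His main
result is that the second adjunction, cyclicity and the familiar local
relations all follow. The purpose of this article is to give a simpler
proof.

We work over a commutative ring $\Bbbk$. Monoidal categories and functors
are strict and $\Bbbk$-linear. Writing an object next to another object or
a morphism means tensoring with it, and this takes precedence over
composition. For example, $Fs\circ cE$ means
$(1_F\otimes s)\circ(c\otimes 1_E)$. Powers are taken under composition.

\begin{definition}[{\cite[Definition 1.1]{B}}]\label{def}
Let $k\in\Z$. Start from the monoidal category with generating objects
$E={\uparrow}$ and $F={\downarrow}$, generating morphisms
\begin{align*}
x&=\dg{\draw[->](0,-.6)--(0,.6);\fill(0,-.05)circle(4pt);}:E\to E,&
s&=\dg{\draw[->](-.5,-.6)--(.5,.6);\draw[->](.5,-.6)--(-.5,.6);}:EE\to EE,\\
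c&=\dg{\draw[->](-.5,.5)--(-.5,0)arc(180:360:.5)--(.5,.5);}:\unit\to FE,&
d&=\dg{\draw[->](-.5,-.5)--(-.5,0)arc(180:0:.5)--(.5,-.5);}:EF\to\unit,
\end{align*}
and relations
\begin{gather}
s\circ s=1_{EE},\qquad sE\circ Es\circ sE=Es\circ sE\circ Es,\qquad
xE\circ s-s\circ Ex=1_{EE},\label{hecke}\\
dE\circ Ec=1_E,\qquad Fd\circ cF=1_F.\label{adj}
\end{gather}
Introduce the rightward crossing, and the cup and cap with $r\ge0$ dots:
\[
t:=FEd\circ FsF\circ cEF,\qquad c_r:=Fx^r\circ c,\qquad d_r:=d\circ x^rF.
\]
The \emph{Heisenberg category} $\Heis_k$ is obtained by adjoining the
entries of a two-sided inverse to the matrix
\[
M:=\begin{cases}
[\,t\ \ d_0\ \cdots\ d_{k-1}\,]^T:EF\to FE\oplus\unit^{\oplus k}
&\text{if }k\ge0,\\
[\,t\ \ c_0\ \cdots\ c_{-k-1}\,]:EF\oplus\unit^{\oplus(-k)}\to FE
&\text{if }k\le0.
\end{cases}
\]
\end{definition}

The second presentation has two more generators, a leftward cup
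$c':\unit\to EF$ and a leftward cap $d':FE\to\unit$. Given any two such
morphisms and $r\geq0$, put
\begin{align*}
t'&:=d'EF\circ FsF\circ FEc',&
c'_r&:=x^rF\circ c',& d'_r&:=d'\circ Fx^r,\\
L_r&:=d'E\circ Fs\circ c_rE,& a_r&:=d_r\circ c',& b_r&:=d'\circ c_r,\\
R_r&:=Ed_r\circ sF\circ Ec'.
\end{align*}
In pictures, $t'$ is the leftward crossing, $L_r$ and $R_r$ are the left
and right curls with $r$ dots on the loop, and $a_r$ and $b_r$ are the
clockwise and counterclockwise bubbles with $r$ dots. The bubbles lie in
the commutative ring $\End(\unit)$, whose identity we denote by $1$.
Bubbles with negative subscripts are defined by
\begin{equation}\label{fake}
\begin{aligned}
b_{r-k-1}&:=\det(a_{i-j+k})_{i,j=1,\dots,r}&&(r\le k),\\
a_{r+k-1}&:=(-1)^{r+1}\det(b_{i-j-k})_{i,j=1,\dots,r}&&(r\le -k),
\end{aligned}
\end{equation}
where a determinant of size $0$ is $1$ and one of negative size is $0$.
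The results to be proved are the following two theorems of Brundan.

\begin{theorem}[{\cite[Theorem 1.2]{B}}]\label{thm1}
Exactly one pair $(c',d')$ in $\Heis_k$ satisfies
\begin{gather}
t'\circ t=1_{EF}+\sum_{i,j\ge0}c'_i\circ b_{-i-j-2}\circ d_j,\label{pos}\\
t\circ t'=1_{FE}+\sum_{i,j\ge0}c_i\circ a_{-i-j-2}\circ d'_j,\label{neg}\\
R_0=\delta_{k,0}1_E\ \text{ if }k\ge0,\qquad
a_r=-\delta_{r,k-1}\ \text{ if }0\le r<k,\label{right}\\
L_0=\delta_{k,0}1_E\ \text{ if }k\le0,\qquad
b_r=\delta_{r,-k-1}\ \text{ if }0\le r<-k.\label{left}
\end{gather}
The objects $E,F$, the morphisms $x,s,c,d,c',d'$, and the relations
\eqref{hecke}--\eqref{adj} and \eqref{pos}--\eqref{left} form a
presentation of the monoidal category $\Heis_k$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{B}}]\label{thm2}
For this pair, the following hold in $\Heis_k$.
\begin{enumerate}
\item[(i)] Infinite Grassmannian relations: $a_r=-\delta_{r,k-1}$ for
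$r<k$, $b_r=\delta_{r,-k-1}$ for $r<-k$, and for all $n\in\Z$,
\begin{equation}\label{grass}
\sum_{j\in\Z}a_jb_{n-j-2}=-\delta_{n,0}.
\end{equation}
\item[(ii)] Left adjunction: $Ed'\circ c'E=1_E$ and $d'F\circ Fc'=1_F$.
\item[(iii)] Cyclicity: the right mates
\[
x':=Fd\circ FxF\circ cF,\qquad s':=FFd\circ FtF\circ cFF
\]
of $x$ and $s$ are equal to their left mates $d'F\circ FxF\circ Fc'$ and
$d'FF\circ Ft'F\circ FFc'$.
\item[(iv)] Curls: for $r\ge0$,
\[
L_r=\sum_{j\ge0}b_{r-j-1}\otimes x^j,\qquad
R_r=-\sum_{j\ge0}x^j\otimes a_{r-j-1}.
\]
\item[(v)] Bubble slides: for $r\in\Z$,
\begin{align*}
Eb_r&=b_rE-\sum_{n\ge0}(n+1)\,b_{r-n-2}\otimes x^n,\\
a_rE&=Ea_r-\sum_{n\ge0}(n+1)\,x^n\otimes a_{r-n-2}.
\end{align*}
\item[(vi)] Alternating braid relation:
$t'E\circ Fs\circ tE-Et\circ sF\circ Et'$ is equal to
\[
\sum_{i,j,m\ge0}(c'_i\circ b_{-i-j-m-3}\circ d_j)\otimes x^m
+\sum_{i,j,m\ge0}x^m\otimes(c_i\circ a_{-i-j-m-3}\circ d'_j).
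\]
The first sum is zero unless $k\ge2$, and the second unless $k\le-2$.
\end{enumerate}
\end{theorem}

Parts (ii) and (iii) make $\Heis_k$ strictly pivotal. This is what shows
that the cyclicity assumed in \cite{K,MS} is redundant; see
\cite[Theorem 1.4]{B}.

The proof in \cite{B} adapts the one for Kac-Moody 2-categories in
\cite{Bkm}. Its plan is also followed in the Frobenius and quantum
settings \cite{S,BSW1,BSW2}, and we know of no shorter published
argument. It begins by studying all the entries of $M^{-1}$, deriving in
turn dot slides for the leftward crossing, the Grassmannian relations,
formulae for the remaining entries, and the curl relations. The second
adjunction comes after this, from two interdependent lemmas which need
separate calculations for $k\le0$ and $k>0$. Further calculations then
give the converse and the uniqueness in Theorem~\ref{thm1}.

We prove the second adjunction first, and treat only $k\le0$. The curl
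and bubble conditions \eqref{left} just prescribe the row $d'\circ M$, so
they determine $d'$. This cap slides through a strand, and one zigzag
identity follows at once (Lemma~\ref{slide}). The main point is that
$\Heis_k$ has a left-right reflection which is available \emph{before}
the category is known to be pivotal, and which fixes $M$
(Lemma~\ref{reflection}). It therefore fixes $M^{-1}$, and this gives the
other zigzag identity and the cyclicity relations. Finally, one matrix
product (Lemma~\ref{matrix}) serves for existence, uniqueness and the
presentation together. Thus Theorem~\ref{thm1} is proved with no dot
slides for the leftward crossing, no dotted right curls, no pitchfork
relations for the leftward cup, and no more of \eqref{grass} than is
built into the definition \eqref{fake}.

Several ingredients are borrowed. The sliding relation, and the method of
testing it against $M$, come from the proof of \cite[Lemma 2.6]{B}.
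Matrix products like ours occur in \cite[Lemma 2.4]{B} and again in the
proof of \cite[Theorem 1.2]{B}, and we pass from one bubble slide to the
other as in \cite[Lemma 2.8]{B}. Symmetries like those of
Lemmas~\ref{turn} and~\ref{reflection} are familiar for Kac-Moody
2-categories \cite[\S4.2.1]{R}, and the composite of our two is the
symmetry $\omega$ of \cite[Lemma 2.1]{B}. The gain comes from using them
separately: $\omega$ exchanges the two zigzag identities only at the cost
of changing the sign of $k$. No result of these papers is assumed below.

\section{Analysis of the inversion matrix}

A \emph{Hecke datum} in a monoidal category $\cC$ is a tuple
$(E,F,x,s,c,d)$ satisfying \eqref{hecke}--\eqref{adj}. The notation of
the introduction makes sense for any Hecke datum, integer $k$ and pair
$(c',d')$. A monoidal functor $\Heis_k\to\cC$ is the same thing as a Hecke
datum in $\cC$ whose matrix $M$ is invertible.

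\begin{lemma}\label{turn}
It suffices to prove Theorems~\ref{thm1} and~\ref{thm2} for $k\le0$.
\end{lemma}

\begin{proof}
Let $\cC^\circ$ be $\cC$ with both composition and tensor product
reversed. If $(E,F,x,s,c,d)$ is a Hecke datum in $\cC$, then
$(E,F,x,-s,d,c)$ is one in $\cC^\circ$. Replace also $k$ by $-k$ and
$(c',d')$ by $(-d',-c')$. The effect on the definitions, including
\eqref{fake}, is
\[
t\mapsto-t,\quad t'\mapsto-t',\quad c_r\leftrightarrow d_r,\quad
c'_r\leftrightarrow-d'_r,\quad a_r\leftrightarrow-b_r,\quad
L_r\leftrightarrow R_r.
\]
Invertibility of $M$ is preserved, so $\Heis_{-k}\cong\Heis_k^\circ$.
The substitution exchanges \eqref{pos} with \eqref{neg} and \eqref{right}
with \eqref{left}, and it carries each part of Theorem~\ref{thm2} for $k$
to the same part for $-k$.
\end{proof}

From now on, $\ell:=-k\ge0$. In sums over $i+j=r-1$, both indices are
nonnegative. We will use the adjunction bijection
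\begin{equation}\label{bij}
\Hom(XF,Y)\xrightarrow{\ \sim\ }\Hom(X,YE),\qquad f\mapsto fE\circ Xc.
\end{equation}
The next lemma is the Hecke relations with some strands bent around.

\begin{lemma}\label{bend}
For any Hecke datum and $r\ge0$, we have
\begin{gather}
tE\circ Ec=Fs\circ cE,\qquad dE\circ Et=Ed\circ sF,\label{mate}\\
Fs\circ tE\circ Et=tE\circ Et\circ sF,\label{braid}\\
Fs\circ c_rE=tE\circ Ec_r+\sum_{i+j=r-1}c_i\otimes x^j,\label{cup}\\
Fx^r\circ t=t\circ x^rF+\sum_{i+j=r-1}c_i\circ d_j.\label{dot}
\end{gather}
\end{lemma}

\begin{proof}
The definition of $t$ and \eqref{adj} give \eqref{mate}. By \eqref{mate},
the bijection \eqref{bij} sends the two sides of \eqref{braid} to
$F(sE\circ Es\circ sE)\circ cEE$ and $F(Es\circ sE\circ Es)\circ cEE$,
which are equal. Next, \eqref{hecke} and induction on $r$ give
\begin{equation}\label{powers}
s\circ x^rE-Ex^r\circ s=\sum_{i+j=r-1}x^i\otimes x^j
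=x^rE\circ s-s\circ Ex^r.
\end{equation}
Apply $f\mapsto Ff\circ cE$ to the first equality to get \eqref{cup}, and
$f\mapsto FEd\circ FfF\circ cEF$ to the second to get \eqref{dot}.
\end{proof}

Let $v:EF\oplus\unit^{\oplus\ell}\to\unit$ be $d$ if $\ell=0$, and the row
$[\,0\ \cdots\ 0\ \ 1\,]$ if $\ell>0$.

\begin{lemma}\label{cap}
For any Hecke datum, a morphism $d':FE\to\unit$ satisfies \eqref{left} if
and only if $d'\circ M=v$. In that case $b_r=\delta_{r,\ell-1}$ for all
integers $r<\ell$, and for $r\ge0$ we have
\begin{equation}\label{curl}
L_r=\sum_{j\ge0}b_{r-j-1}\otimes x^j,\qquad
d'_r\circ t=\sum_{j\ge0}b_{r-j-1}\circ d_j.
\end{equation}
In particular, $L_r=0$ and $d'_r\circ t=0$ for $r<\ell$, while
$L_\ell=1_E$.
\end{lemma}

\begin{proof}
By \eqref{mate}, the bijection \eqref{bij} sends $d'\circ t$ to $L_0$.
It sends $d$ to $1_E$. So $L_0=\delta_{\ell,0}1_E$ is equivalent to
$d'\circ t=\delta_{\ell,0}d$. The other entries of $d'\circ M$ are
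$b_0,\dots,b_{\ell-1}$, which proves the equivalence. For $r<0$ we have
$b_r=\delta_{r,\ell-1}$ by \eqref{fake}; in particular
$b_{-1}=\delta_{\ell,0}$. Now compose \eqref{cup} with $d'E$ and
\eqref{dot} with $d'$ to get \eqref{curl}.
\end{proof}

For the next two lemmas we work in $\Heis_k$. Define $d'$, $c'$ and
$q_r\in\End(\unit)$ by
\begin{equation}\label{choice}
d':=v\circ M^{-1},\qquad
[\,c'\ \ q_0\ \cdots\ q_{\ell-1}\,]^T:=M^{-1}\circ c_\ell.
\end{equation}
Thus Lemma~\ref{cap} applies to $d'$, and
\begin{equation}\label{expand}
c_\ell=t\circ c'+\sum_{r=0}^{\ell-1}c_r\circ q_r.
\end{equation}

\begin{lemma}\label{slide}
The cap $d'$ slides through an upward strand:
\begin{equation}\label{key}
d'E\circ Fs\circ tE=Ed',\qquad\text{that is,}\qquad
\dg{\draw[->](0,-1)--(2,1);
\draw[->](2,-1)to[out=90,in=0](.6,.7)to[out=180,in=90](0,.2)
to[out=-90,in=90](1,-1);}
\;=\;
\dg{\draw[->](0,-1)--(0,1);
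\draw[->](2,-1)--(2,-.4)arc(0:180:.5)--(1,-1);}\ .
\end{equation}
Consequently $Ed'\circ c'E=1_E$.
\end{lemma}

\begin{proof}
Since $EM$ is invertible, it is enough to check \eqref{key} after
precomposing with $Et$ and with $Ec_r$ for $r<\ell$. By \eqref{braid},
\eqref{mate} and $s\circ s=1_{EE}$,
\[
d'E\circ Fs\circ tE\circ Et=(d'\circ t)E\circ Et\circ sF
=\delta_{\ell,0}\,dE\circ Et\circ sF=\delta_{\ell,0}\,Ed=Ed'\circ Et.
\]
Composing \eqref{cup} with $d'E\circ Fs$ shows, for every $r\ge0$, that
\begin{equation}\label{oncups}
d'E\circ Fs\circ tE\circ Ec_r=b_rE-\sum_{i+j=r-1}L_i\circ x^j.
\end{equation}
If $r<\ell$ then the sum vanishes and $b_r$ is a scalar, so the right hand
side is $Eb_r=Ed'\circ Ec_r$. This proves \eqref{key}.

Now apply $f\mapsto d'E\circ Fs\circ fE$ to \eqref{expand}. The left hand
side becomes $L_\ell=1_E$. On the right, the first term becomes
$Ed'\circ c'E$ by \eqref{key}, and the others become $L_r\circ q_rE=0$.
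\end{proof}

\begin{lemma}\label{reflection}
There is a functor $\sigma:\Heis_k\to\Heis_k$ which preserves
composition, reverses tensor products, exchanges $E$ and $F$, and sends
$x,s,c,d$ to $x',s',c,d$. It fixes $c_r$, $d_r$, the entries of $M^{-1}$,
$c'$ and $d'$. Consequently $d'F\circ Fc'=1_F$.
\end{lemma}

\begin{proof}
Taking right mates reverses both composition and tensor products. So $s'$
satisfies the quadratic and braid relations, and the first equality of
\eqref{powers} for $r=1$ gives $Fx'\circ s'-s'\circ x'F=1_{FF}$.
Reversing tensor products and exchanging $E$ with $F$ swaps the two
relations \eqref{adj}. Hence $(F,E,x',s',c,d)$ is a Hecke datum in
$\Heis_k$ with its tensor product reversed.

By \eqref{adj}, we have
\[
x'E\circ c=Fx\circ c,\qquad d\circ Ex'=d\circ xF,\qquad
s'E\circ Fc=Ft\circ cF.
\]
The first two equations show that the new datum has the same $c_r$ and
$d_r$ as the old one. The third shows that it has the same rightward
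crossing:
\[
dFE\circ Es'E\circ EFc=dFE\circ EFt\circ EcF=t\circ dEF\circ EcF=t.
\]
So its matrix is $M$ again. As $M$ is invertible, $\sigma$ exists, and it
fixes $M^{-1}$. It then fixes $c'$ and $d'$ by \eqref{choice}. Applying
$\sigma$ to $Ed'\circ c'E=1_E$ gives $d'F\circ Fc'=1_F$.
\end{proof}

The last lemma concerns an arbitrary Hecke datum. It puts
\eqref{pos}--\eqref{neg} into matrix form.

\begin{lemma}\label{matrix}
Suppose that $d'$ satisfies \eqref{left}, and let $c':\unit\to EF$ be any
morphism. Set
\[
g_r:=-\sum_{j\ge0}a_{-r-j-2}\circ d'_j,\qquad
N:=[\,t'\ \ g_0\ \cdots\ g_{\ell-1}\,]^T.
\]
Then \eqref{grass} holds for $n\le\ell$, and
\begin{equation}\label{NM}
N\circ M=\operatorname{diag}(t'\circ t,1,\dots,1),\qquad
t'\circ c_\ell=c'.
\end{equation}
Moreover, \eqref{pos} is equivalent to $N\circ M=1$, and \eqref{neg} is
equivalent to $M\circ N=1$.
\end{lemma}

\begin{proof}
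We know that $b_{\ell-1}=1$ and $a_{-\ell-1}=-1$, and that bubbles with
smaller subscripts vanish. So \eqref{grass} is clear for $n\le0$. For
$1\le n\le\ell$, it is the expansion along the first column of the
determinant defining $a_{n-\ell-1}$ in \eqref{fake}.

The interchange law gives $t'\circ c_r=L_rF\circ c'$. By Lemma~\ref{cap},
this is $0$ for $r<\ell$ and $c'$ for $r=\ell$. Only terms with
$r+j<\ell$ contribute to $g_r$, so $g_r\circ t=0$ by Lemma~\ref{cap}, and
$g_r=0$ for $r\ge\ell$. For $0\le r,m<\ell$ we have
\[
g_r\circ c_m=-\sum_{j\ge0}a_{-r-j-2}b_{m+j}=\delta_{r,m}
\]
by \eqref{grass} for $n=m-r$, since $b_{m+j}=0$ when $j<0$. This proves
\eqref{NM}. Finally, the sum in \eqref{pos} is zero, and the sum in
\eqref{neg} is $-\sum_{r=0}^{\ell-1}c_r\circ g_r$.
\end{proof}

\section{Proofs of the theorems}

By Lemma~\ref{turn}, we may continue to assume that $k=-\ell\le0$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
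Define $c'$ and $d'$ in $\Heis_k$ by \eqref{choice}, so that \eqref{left}
holds. By the interchange law and Lemmas~\ref{slide}
and~\ref{reflection},
\[
t'\circ t=(d'E\circ Fs\circ tE)F\circ EFc'=Ed'F\circ EFc'=1_{EF}.
\]
Hence $N\circ M=1$ by \eqref{NM}. Since $M$ is invertible, $N=M^{-1}$,
and Lemma~\ref{matrix} gives both \eqref{pos} and \eqref{neg}. The
relation \eqref{right} is vacuous unless $\ell=0$. In that case
$t\circ c'=c$ by \eqref{expand}, so $R_0=dE\circ Et\circ Ec'=1_E$ by
\eqref{mate}. This proves existence.

Conversely, take any Hecke datum and any pair $(c',d')$ satisfying
\eqref{pos}--\eqref{left}. By Lemma~\ref{matrix}, $M$ is invertible with
inverse $N$, and $c'=t'\circ c_\ell$ is the first entry of
$M^{-1}\circ c_\ell$. By Lemma~\ref{cap}, $d'=v\circ M^{-1}$. So the pair
is given by \eqref{choice}, and is unique.

Let $\cC$ be the category with the presentation in the theorem. The first
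paragraph gives a monoidal functor $\cC\to\Heis_k$, and the second gives
one in the other direction. Both preserve $x,s,c,d$. Hence they preserve
$M^{-1}$, and by \eqref{choice} also $c'$ and $d'$. So they are mutually
inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
(i) The first two assertions are contained in \eqref{fake} and
Lemma~\ref{cap}, and \eqref{grass} is known for $n\le\ell$. Since
$M^{-1}=N$, the case $n=\ell-r$ of \eqref{grass} gives
\[
q_r=g_r\circ c_\ell=-\sum_{j\ge0}a_{-r-j-2}b_{\ell+j}=a_{-r-1}
\qquad(0\le r<\ell).
\]
So \eqref{expand} reads
\begin{equation}\label{tc}
t\circ c'=-\sum_{i\ge0}c_i\circ a_{-i-1}.
\end{equation}
Compose this with $d'_r$ for $r\geq0$ and use \eqref{curl}. The result is
$\sum_{j\ge0}a_jb_{r-j-1}=-\sum_{i\ge0}a_{-i-1}b_{r+i}$, which is
\eqref{grass} for $n=r+1$.

\smallskip
(ii) This was proved in Lemmas~\ref{slide} and~\ref{reflection}.

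\smallskip
(iii) The entries of $d'_1\circ M$ are $b_0\circ d+\delta_{\ell,0}d_1$
and $b_1,\dots,b_\ell$. These are fixed by $\sigma$, hence so is $d'_1$.
Also $\sigma$ fixes $t'$, which is an entry of $M^{-1}$. Written out,
these two statements are
\[
d'\circ Fx=d'\circ x'E,\qquad t'=EFd'\circ Es'E\circ c'FE.
\]
Substitute them into the left mates of $x$ and $s$. By the interchange
law, these become $(d'F\circ Fc')\circ x'$ and
$F(d'F\circ Fc')\circ s'\circ(d'F\circ Fc')F$, which are $x'$ and $s'$ by
(ii).

\smallskip
(iv) The formula for $L_r$ is in \eqref{curl}. The substitution in
Lemma~\ref{turn} turns \eqref{cup} into
\[
Ed_r\circ sF=d_rE\circ Et-\sum_{i+j=r-1}x^j\otimes d_i.
\]
Precompose with $Ec'$, and use \eqref{tc} and $d_rE\circ Ec_i=x^{r+i}$,
to get
\[
R_r=-\sum_{i\ge0}x^{r+i}\otimes a_{-i-1}-\sum_{i+j=r-1}x^j\otimes a_i
=-\sum_{j\ge0}x^j\otimes a_{r-j-1}.
\]

\smallskip
(v) The first formula is trivial for $r<0$. For $r\ge0$, \eqref{key} and
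\eqref{oncups} give $Eb_r=b_rE-\sum_{i+j=r-1}L_i\circ x^j$. Expand $L_i$
by \eqref{curl}. For $n<r$, the term $b_{r-n-2}\otimes x^n$ occurs once
for each $j=0,\dots,n$, and for $n\ge r$ it is zero. This proves the first
formula. Now put
\[
a(u):=\sum_{r\in\Z}a_ru^{-r-1},\quad b(u):=\sum_{r\in\Z}b_ru^{-r-1},\quad
p(u):=1_E-\sum_{n\ge0}(n+1)x^nu^{-n-2}.
\]
The first formula says that $Eb(u)=p(u)\circ b(u)E$, and \eqref{grass}
says that $a(u)b(u)=-1$. All coefficients involved commute in $\End(E)$.
Multiplying by $Ea(u)\circ a(u)E$ therefore gives
$a(u)E=p(u)\circ Ea(u)$, which is the second formula.

\smallskip
(vi) Let $\Delta:=t'E\circ Fs\circ tE-Et\circ sF\circ Et'$. Recall that
$t'\circ t=1_{EF}$ and that $t'\circ c_r=0$ for $r<\ell$. By
\eqref{braid}, we have $\Delta\circ Et=0$. For $r<\ell$, two applications
of \eqref{cup} give
\[
\Delta\circ Ec_r=t'E\circ Fs\circ tE\circ Ec_r
=-\sum_{i+m=r-1}t'E\circ Fs\circ c_iE\circ x^m
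=-\sum_{i+m=r-1}x^m\otimes c_i.
\]
Since $M\circ N=1$, and $g_r=0$ for $r\ge\ell$, it follows that
\[
\Delta=\sum_{r=0}^{\ell-1}\Delta\circ Ec_r\circ Eg_r
=-\sum_{i,m\ge0}x^m\otimes(c_i\circ g_{i+m+1}).
\]
By the definition of $g_r$, this is the second sum in (vi). The stated
vanishing of the two sums follows from (i); in particular, the first is
zero here.
\end{proof}

\end{document}
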